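# Gravothermal Catastrophe of Stellar Polytropes in a Container of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taruya and Sakagami found that the extremum states of the Tsallis entropy in a spherical cavity become unstable at low temperature when the polytrope index $n$ exceeds 3, and at low energy when it exceeds 5. We remove all symmetry assumptions on the wall, the equilibrium and the perturbation. In every bounded container with a Lipschitz wall, we prove that a stable equilibrium exists at all temperatures if and only if $n<3$, and at all energies if and only if $n\le5$. For $n>3$ and $n>5$ respectively, the density of stable states is uniformly bounded. For larger indices we obtain explicit bounds that do not depend on the shape. In particular, a stable insulated isothermal gas in any container of volume $4\pi r_e^3/3$ has energy $E>-6GM^2/r_e$. Two examples show that the usual arguments cannot give these results. In a torus, polytropic equilibria exist at every energy. In a spherical shell, stability is lost while the specific heat is finite and positive.

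## 1. Introduction

A self-gravitating gas enclosed by a wall cannot stay in thermal equilibrium once its energy is too low. This gravothermal catastrophe was discovered by Antonov [1] and interpreted by Lynden-Bell and Wood [2]. Taruya and Sakagami [3,4] extended the theory to the Tsallis entropy, whose extremum states are the stellar polytropes. For a mass $M$ in a sphere of radius $r_e$, they reached the following conclusions.

**(i)** With an adiabatic wall and $n>5$, stability is lost beyond critical values of $\lambda=-Er_e/GM^2$ and of the density contrast. In the Boltzmann–Gibbs limit $n\to\infty$, the critical $\lambda$ is $0.335$.

**(ii)** With a heat bath and $n>3$, there are a critical temperature and a critical density contrast.

**(iii)** These two onsets are a zero and a pole of the specific heat.

The spherical theory has been developed for other ensembles, other statistical averages and other dimensions [5–7]; see [8] for a recent account. It rests on the Lane–Emden equation, which places all equilibria on one curve. Two difficulties arise when the symmetry is dropped.

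First, the equilibria can no longer be listed. Their existence in general domains has been studied in [9,10], and the Pohozaev (virial) identity excludes low-energy states when the domain is star-shaped. Lombardi and Bertin [11] treated non-spherical isothermal clouds under a constant external pressure, which is a different boundary condition. But in a rigid container that is not star-shaped, equilibria can exist at every energy, and one has to show that all the low-energy ones are unstable.

Second, matter may concentrate against the wall. Bounds on solutions in terms of their number of unstable modes go back to Bahri and Lions [12], and were extended to supercritical equations in [13,14]. The uniform supercritical bounds of Figalli and Zhang [15] and Le [16] concern the Dirichlet problem in convex and star-shaped domains, respectively. In our problem the wall is not an equipotential. The field passes through it, and the density can be largest there.

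In this paper we overcome both difficulties. A *container* is a bounded open set $\Omega\subset\mathbb R^3$, and we define $r_e$ by $|\Omega|=4\pi r_e^3/3$. Its wall is *Lipschitz* if $\Omega$ is locally the region above a Lipschitz graph, so edges, handles and cavities are allowed. Let $\rho_c$ and $\bar\rho$ be the maximum and mean density, and let $T$ be the temperature per unit particle mass. An equilibrium is *unstable* if some perturbation raises the entropy, or lowers the free energy, at second order. For $3/2<n\le\infty$ we prove the following.

**(A) Adiabatic Lipschitz wall.** If $n\le5$, the entropy has a global maximum at every energy. If $n>5$, there are finite $\lambda_*$ and $D_*$, depending on $n$ and $\Omega$, such that every equilibrium with $\lambda>\lambda_*$ or $\rho_c/\bar\rho>D_*$ is unstable. The number of unstable modes tends to infinity with $\lambda$ or $\rho_c/\bar\rho$.

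**(B) Conducting Lipschitz wall.** If $n<3$, the free energy has a global minimum at every temperature. If $n\ge3$, every equilibrium colder than some $T_*>0$ is unstable. If $n>3$, so is every equilibrium with sufficiently large $\rho_c/\bar\rho$.

**(C) Any container.** Put $\Lambda=1+2^{8/3}<7.35$. A stable equilibrium within an adiabatic wall satisfies

$$
\lambda<\frac34\Big(1-\frac{\Lambda}{n}\Big)^{-n}\quad(\Lambda<n<\infty),\qquad \lambda<6\quad(n=\infty).
$$

For $n=\infty$, stability also requires $GM/(Tr_{\rm cap})\le\Lambda$ with an adiabatic wall and $GM/(Tr_{\rm cap})\le5$ with a heat bath. Here $r_{\rm cap}$ is the radius of the ball with the same electrostatic capacity as $\Omega$.

Section 2 sets up the variational problems. Section 3 proves the instability statements in (A) and (B), and section 4 proves (C). Section 5 gives the two examples, and section 6 concludes. The existence statements and an eigenvalue inequality are proved in the appendices.

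## 2. Extremum states of the Tsallis entropy in a general container

We use units with $M=4\pi G=1$, and absorb the phase-space cell into the unit of temperature. With $\Gamma(x)=1/(4\pi|x|)$, define

$$
\psi=-\Phi=\Gamma*\rho,\qquad W[\sigma]=\int\sigma\,(\Gamma*\sigma)=\int|\nabla\Gamma*\sigma|^2 .
$$

The energy is $E=K-W[\rho]/2$, where $K$ is the kinetic energy. The entropy is $S_q=-(q-1)^{-1}\int(f^q-f)\,d^3x\,d^3v$, and $n=1/(q-1)+3/2$.

The velocities are eliminated in the standard way (cf. [5,7]). By convexity, at given $\rho$ and $K$ the integral of $f^q$ is least for $f\propto[\chi(x)-v^2/2]_+^{n-3/2}$, with $\chi$ determined by $\rho$. This least value is proportional to $(I^{2n/3}/K)^{3/(2n-3)}$, where $I[\rho]=\int\rho^{1+1/n}$. The entropy at energy $E$ is therefore an increasing function of

$$
\mathcal S[\rho]=\ln\Big(E+\frac12W[\rho]\Big)-\frac{2n}{3}\ln I[\rho]. \tag{1}
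$$

Minimizing $E-TS_q$ over $K$ gives, up to a constant, the free energy

$$
F[\rho]=nK_nI[\rho]-\frac12W[\rho],\qquad K_n\propto T^{1-3/(2n)}, \tag{2}
$$

where $T$ is the physical temperature identified in [4]. For $n=\infty$, both $n\ln I$ and $nI$ are replaced by $\int\rho\ln\rho$, and $K_\infty=T$.

The two functionals have the same extremum states, with $K=\frac32K_nI$. We call a bounded density of unit mass an *equilibrium* if

$$
\rho=g(\psi)1_\Omega,\qquad g(s)=\Big[\frac{s+\Phi_0}{(n+1)K_n}\Big]_+^n\quad\text{or}\quad g(s)=g(0)e^{s/T}, \tag{3}
$$

where $\Phi_0$ is a constant. The square of the local Jeans wavenumber is

$$
V=g'(\psi)1_\Omega=\frac{\rho^{1-1/n}}{(1+1/n)K_n}. \tag{4}
$$

Consider $\rho+t\sigma$ with $\int\sigma=0$ and $\sigma/\rho$ bounded. The second derivatives at $t=0$ are

$$
F''=\mathcal Q[\sigma]\equiv\int\frac{\sigma^2}{V}-W[\sigma],\qquad
-K\mathcal S''=\mathcal Q[\sigma]+\Big(1-\frac3{2n}\Big)\frac1K\Big(\int\sigma\psi\Big)^2 . \tag{5}
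$$

The equilibrium is *stable* in a heat bath if the first form is nonnegative, and within an adiabatic wall if the second is. By density, these inequalities extend to all $\sigma$ of zero mass with $\int\sigma^2/V<\infty$.

Stable states exist at all sufficiently high temperatures and energies. Indeed, the implicit function theorem continues the uniform density from $1/K_n=0$. Along this branch $V\to0$ uniformly as $K_n\to\infty$, so $\mathcal Q\ge0$, while $E\to+\infty$.

It is useful to express stability through potentials. Let $\dot H^1$ be the space of $\phi\in L^6(\mathbb R^3)$ with $\nabla\phi\in L^2$. Let the *Morse index* $k$ be the largest dimension of a subspace of $\dot H^1$ on which

$$
J[\phi]=\int_{\mathbb R^3}\big(|\nabla\phi|^2-V\phi^2\big)
$$

is negative definite. The Schwarz inequality gives

$$
\Big(\int\sigma\phi\Big)^2\le W[\sigma]\int|\nabla\phi|^2 . \tag{6}
$$

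Taking $\sigma=V\phi$ shows that $J[\phi]<0$ implies $\mathcal Q[V\phi]<0$. After imposing $\int\sigma=0$, at least $k-1$ independent modes lower $F$. After also imposing $\int\sigma\psi=0$, at least $k-2$ raise $\mathcal S$. Thus stability requires

$$
k\le1\quad\text{(heat bath)},\qquad k\le2\quad\text{(adiabatic wall)}. \tag{7}
$$

For a stable state in a heat bath, we may also take $\sigma=V(\phi-\bar\phi)$ in (6), which gives

$$
\int V(\phi-\bar\phi)^2\le\int|\nabla\phi|^2,\qquad \bar\phi=\frac{\int V\phi}{\int V}. \tag{8}
$$

Finally, the single number $V_c=\sup V$ controls everything we need. Since $\psi>0$, we have $g(0)\le\bar\rho\le\rho_c$. Comparison with a uniform ball gives $\psi\le C\rho_c^{1/3}$. The convexity of $g$ and equation (4) then yield

$$
\rho_c\le\bar\rho+CV_c\,\rho_c^{1/3},\qquad E\ge-C\rho_c^{1/3},\qquad K_n\ge\frac{\bar\rho^{\,1-1/n}}{(1+1/n)V_c}. \tag{9}
$$

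An upper bound on $V_c$ therefore bounds the density from above, and the energy and temperature from below.

## 3. Thermodynamic instability of concentrated states

In this section the wall is Lipschitz and $3\le n\le\infty$ is fixed. Suppose that a sequence of equilibria has bounded Morse index and $V_c\to\infty$. We magnify their densest region and show that the limit is a complete polytrope which exerts no pressure on the wall. The instability statements follow from this.

### 3.1 Magnification to the Jeans length

Since $\psi$ is harmonic outside $\overline\Omega$ and vanishes at infinity, it attains its maximum at some $x_j\in\overline\Omega$. For the $j$-th equilibrium, set

$$
U_j(x)=\frac{V_c}{\rho_c}\Big[\psi\big(x_j+V_c^{-1/2}x\big)-\psi(x_j)\Big].
$$

Then $U_j\le U_j(0)=0$ and $-\Delta U_j=(1+U_j/n)_+^n1_{\Omega_j}$, where $\Omega_j$ is the magnified container. The right side lies between 0 and 1. By the Harnack inequality and elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$ for every finite $p$.

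By the Arzelà–Ascoli theorem, we may also assume that $\Omega_j$ converges to a set $H$ with $0\in\overline H$. This set is either $\mathbb R^3$ or, after a rotation, $\{x_3>\varphi(x_1,x_2)\}$ with $\varphi$ Lipschitz. Using $\rho$ and $V$ again for the limiting quantities, we have

$$
-\Delta U=\rho=\theta_+^n1_H,\qquad V=\theta_+^{n-1}1_H,\qquad\theta=1+\frac Un,\qquad U\le U(0)=0. \tag{10}
$$

For $n=\infty$, read $\theta=1$ and $\rho=V=e^U1_H$.

In the limit, $J[\phi]\ge0$ for every $\phi$ with compact support outside some ball $B_{R_0}$. Otherwise there would be arbitrarily many negative directions with disjoint compact supports, and they would stay negative for large $j$.

For large $R$, let $\chi$ be a cutoff that vanishes near $\overline{B_{R_0}}$ and outside $B_{2R}$, and equals 1 on $B_R\setminus B_{2R_0}$. We keep its inner part fixed and take $|\nabla\chi|\le C/R$ on its outer part. Since $V\le1$, the inequality $J[\chi]\ge0$ gives

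$$
\int_{B_R}V\le CR. \tag{11}
$$

### 3.2 Decay of the limiting profile

Define

$$
\zeta=\theta_+\quad(n\le5),\qquad \zeta=\theta_+^{(n-1)/4}\quad(5<n<\infty),\qquad\zeta=e^{U/4}\quad(n=\infty).
$$

In each case $0\le\zeta\le1$, $\zeta$ is a convex function of $U$, and $\zeta^4\le V$ in $H$. We shall prove that

$$
\zeta\in L^6(\mathbb R^3),\qquad\int V\zeta^2<\infty. \tag{12}
$$

We begin with the power test functions used in [13,14]. Where $\theta>0$ we have $\nabla\zeta=b(\zeta/\theta)\nabla U$, with $b=\max\{1/n,(1-1/n)/4\}$. Put $a=b^2/(2b-1/n)$, so that $a\le b\le1/3$. Multiplying (10) by $a\zeta^2\chi^2/\theta$ and using $J[\zeta\chi]\ge0$, we find

$$
\int|\nabla\zeta|^2\chi^2+\frac{2a}b\int\zeta\chi\,\nabla\zeta\cdot\nabla\chi
=a\int V\zeta^2\chi^2\le\frac13\int|\nabla(\zeta\chi)|^2 .
$$

Young's inequality bounds $\int(|\nabla\zeta|^2+V\zeta^2)\chi^2$ by $C\int\zeta^2|\nabla\chi|^2$. If $A(R)$ denotes the mean of $\zeta^2$ over $B_R$, this gives

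$$
\int_{B_R}\big(|\nabla\zeta|^2+V\zeta^2\big)\le C+CR\,A(2R). \tag{13}
$$

The right side involves $\zeta$ behind the wall, where $V$ vanishes and (11) gives no information. We claim that $RA(R)$ is nevertheless bounded.

Suppose that $r_iA(r_i)\to\infty$. Choose $R_i\ge r_i$ with $A(R_i)\ge\frac12\sup_{s\ge r_i}A(s)$. Then $R_iA(R_i)\to\infty$, and $A(s)\le2A(R_i)$ for $s\ge R_i$. By (13), the functions

$$
z_i(x)=\frac{\zeta(R_ix)}{A(R_i)^{1/2}}
$$

are bounded in $H^1_{\rm loc}$. A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $z\ge0$. The mean of $z^2$ is 1 over $B_1$, and at most 2 over every $B_s$ with $s\ge1$.

We may assume that $H/R_i$ converges to a set $H'$ of the same type as $H$. From $\zeta^4\le V$ and (11),

$$
\int_{B_s\cap(H/R_i)}z_i^4\le\frac{Cs}{[R_iA(R_i)]^2}\longrightarrow0 .
$$

Hence $z=0$ on $H'$. This is already a contradiction if $H'=\mathbb R^3$.

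Otherwise $z$ is subharmonic outside $\overline{H'}$, because behind the wall $\zeta$ is a convex function of a harmonic function. For a smooth $\omega\ge0$ of compact support, the function $\omega\min(z/\delta,1)$ vanishes on $H'$. It is an admissible test function, being the $H^1$ limit of its downward translates. Therefore

$$
\int\min(z/\delta,1)\,\nabla z\cdot\nabla\omega\le0 .
$$

Letting $\delta\to0$ shows that $z$ is subharmonic in all of $\mathbb R^3$. The mean value inequality on large balls first gives $z\le\sqrt2$. Since $z$ vanishes on an open cone contained in $H'$, the same inequality then gives $\sup z\le(1-\epsilon)\sup z$ for some $\epsilon>0$. Thus $z=0$, which contradicts its normalization.

This proves the claim. By (13), both $|\nabla\zeta|^2$ and $V\zeta^2$ are integrable. Since $A(R)\to0$, the Sobolev inequality gives (12).

### 3.3 Force balance and the virial relation

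The case $n=\infty$ can now be excluded. By (12), $e^{3U/2}$ is integrable over $\mathbb R^3$. Hölder's inequality shows that the mass in $B_R$ is $o(R)$, so by Gauss' law the spherical mean of $U$ is $-o(\ln R)$. By Jensen's inequality the spherical mean of $e^{3U/2}$ then exceeds $1/R$ for large $R$, contradicting integrability.

Let $n$ be finite. By (12), the bounded function $\rho$ belongs to $L^p$, with $p=(n+1)/n$ if $n\le5$ and $p=3(n-1)/(2n)$ if $n>5$. In both cases $1<p<3/2$, so $w=\Gamma*\rho$ is continuous and vanishes at infinity. The function $U-w$ is harmonic and nonpositive, hence constant. Thus

$$
\theta=c+\frac wn,\qquad c\le0, \tag{14}
$$

where the sign follows from $\zeta\in L^6$.

We next check that the energy $\int|\nabla U|^2=\int\rho w$ is finite. If $c<0$, then $\rho$ has compact support. If $c=0$ and $n\le5$, then $\int\rho w=n\int V\zeta^2$.

If $c=0$ and $n>5$, we have $\rho=Vw/n$, with $V\in L^{3/2}$ and $w\in L^{3(n-1)/2}$. Consider the operator

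$$
\mathcal L\phi=\frac1n\,\Gamma*\big(V1_{|x|>R}\,\phi\big).
$$

By the Hölder and Hardy–Littlewood–Sobolev inequalities, its norm on $L^p$, $3<p<\infty$, is at most $C_p\|V\|_{L^{3/2}(|x|>R)}$. For large $R$ it is a contraction on both $L^6$ and $L^{3(n-1)/2}$. The function $w-\mathcal Lw$ is bounded and $O(1/|x|)$, so it lies in both spaces. The Neumann series gives $w\in L^6$, and hence $\int Vw^2<\infty$, as required.

The pressure $P=n\theta_+^{n+1}/(n+1)$ is therefore integrable over $H$, and (14) gives

$$
(n+1)\int_HP=\int|\nabla U|^2+nc\int\rho . \tag{15}
$$

The last term is absent when $c=0$. For a smooth vector field $X$ of compact support, multiplying (10) by $X\cdot\nabla U$ gives

$$
\int_HX\cdot\nabla P=\int\Big(\partial_iU\,\partial_jU-\frac12\delta_{ij}|\nabla U|^2\Big)\partial_iX_j . \tag{16}
$$

Let $\omega\ge0$ be a cutoff equal to 1 near the origin. If a wall is present, take $X=\omega(x/R)e_3$, a choice familiar from Esteban and Lions [17]. Integrating the left side in $x_3$ and letting $R\to\infty$, we obtain

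$$
\int_{\mathbb R^2}P\big(x_1,x_2,\varphi(x_1,x_2)\big)\,dx_1dx_2=0 .
$$

In physical terms, the wall can only push upward, and self-gravity supplies no net force to balance it. Hence $\theta\le0$ on the wall. By (14) and the maximum principle, $\theta\le0$ behind it too. The factor $1_H$ can thus be dropped from (10).

Now take $X=\omega(x/R)x$ in (16). This gives $\int|\nabla U|^2=6\int P$, and (15) becomes

$$
(n-5)\int P=nc\int\rho\le0 . \tag{17}
$$

Since $\int P>0$, **no limiting profile exists for $n>5$**. For $n<5$ we have $c<0$, so the density has compact support. For $n=5$ we have $c=0$, and $\theta$ is a positive solution of $-5\Delta\theta=\theta^5$ with maximum $\theta(0)=1$. The only such solution is the Plummer profile $\theta=(1+|x|^2/15)^{-1/2}$ [18].

### 3.4 The two instabilities

For $n>5$, we have shown that $V_c$ is bounded on every set of equilibria with bounded Morse index. By (7) and (9), this proves the instability statements of both (A) and (B) in this range. It also shows that $k$, and hence the number of unstable modes, diverges with $\lambda$ or $\rho_c/\bar\rho$.

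Next let $3<n\le5$, and suppose that the concentrating equilibria are stable in a heat bath. For the limiting profile, consider the homologous contraction

$$
\sigma=\nabla\cdot(x\rho),\qquad\phi=\Gamma*\sigma=w+x\cdot\nabla w .
$$

By section 3.3, $\phi$ is bounded and lies in $\dot H^1$, and $\int\sigma=0$. Equation (14) gives $\sigma=V[\phi+nc-(n-3)\theta]$. Therefore

$$
\mathcal Q[\sigma]=-(n-3)\int\sigma\theta=-\frac{3(n-3)}n\int P<0 . \tag{18}
$$

On the other hand, (8) is invariant under the magnification, and the averages $\bar\phi$ are bounded along the sequence. Fatou's lemma gives a constant $\phi_0$ with $\int V(\phi-\phi_0)^2\le W[\sigma]$. Then

$$
W[\sigma]=\int\sigma(\phi-\phi_0)\le\Big(\int\frac{\sigma^2}V\Big)^{1/2}W[\sigma]^{1/2},
$$

which contradicts (18). Hence $V_c$ is bounded on the stable states, and (9) applies.

Finally let $n=3$, and suppose that there are stable states in a heat bath with $T\to0$. Then $V_c\to\infty$ by (9). Their total mass in the magnified variables is

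$$
\frac{V_c^{3/2}}{\rho_c}=\Big(\frac43K_3\Big)^{-3/2}\longrightarrow\infty .
$$

In these variables $V\ge\rho$, so $\int V\to\infty$. Thus $\bar\phi\to0$ for every bounded $\phi$ of compact support: the rest of the gas acts as a reservoir of mass. In the limit, (8) gives $J[\theta_+]\ge0$. But (10) gives $J[\theta_+]=-\frac23\int\theta_+^4<0$. This contradiction proves the remaining instability statement in (B).

Together with Appendix A, this proves (A) and (B).

## 4. Shape-independent bounds from the second variation

We now drop all regularity of the wall. For a given equilibrium, let $0<\mu_1<\mu_2\le\mu_3\le\cdots$ be the eigenvalues of $-\Delta\phi=\mu V\phi$ in $\dot H^1$. The Morse index is the number of eigenvalues below 1. Appendix B shows that

$$
\mu_2\le5\mu_1,\qquad\mu_3\le\Lambda\mu_1 . \tag{19}
$$

By (7), a stable state within an adiabatic wall has $\mu_3\ge1$. Hence

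$$
\int V\phi^2\le\Lambda\int|\nabla\phi|^2\qquad\text{for all }\phi\in\dot H^1, \tag{20}
$$

with no constraint on $\phi$. In a heat bath, $\Lambda$ may be replaced by 5.

For $n=\infty$ we have $\int V=1/T$. The infimum of $\int|\nabla\phi|^2$ over functions with $\phi\ge1$ on $\Omega$ is $4\pi r_{\rm cap}$. This proves the two temperature bounds in (C).

To bound the energy, take $\phi=\psi$ in (20). For finite $n$, equation (3) gives

$$
V\psi\ge n\big[\rho-g(0)^{1/n}\rho^{1-1/n}\big]
$$

for either sign of $\Phi_0$. Writing $W=W[\rho]$ and using Hölder's inequality, we get

$$
(n-\Lambda)W\le nW^{1-1/n}\Big(g(0)\int_\Omega\psi\Big)^{1/n}.
$$

Here $g(0)\le1/|\Omega|$, and $\int_\Omega\psi\le\int_{B_{r_e}}\Gamma=r_e^2/2$ by rearrangement. For $n>\Lambda$ it follows that

$$
\lambda<2\pi r_eW\le\frac34\Big(1-\frac\Lambda n\Big)^{-n}. \tag{21}
$$

For $n=\infty$ we can do much better than the limit of (21). Put $s=\psi/T$ and $\eta=GM/(Tr_e)$, and let $\langle\cdot\rangle$ denote the mass average. Then

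$$
\lambda=\frac{\langle s\rangle-3}{2\eta},\qquad\langle s^2\rangle\le7.35\,\langle s\rangle, \tag{22}
$$

where the inequality follows from (20) with $\phi=\psi$. It implies both $\langle s\rangle-3\le4.35$ and

$$
\langle s\rangle-3\le\langle h(s)\rangle,\qquad h(s)=s-3+\frac13s(7.35-s).
$$

We use the elementary bound

$$
e^sh(s)\le2.4\,\min(s,8.25)^4\qquad(s>0). \tag{23}
$$

To check it, note that the critical points of $e^sh/s^4$ solve $(s-3)(s^2-9.35s+12)=0$. The largest critical value, at $s\simeq7.814$, is less than $2.4$. The maximum of $e^sh$ lies at the positive root $s\simeq8.509$ of $s^2-8.35s-1.35$. It is less than $11100$, which is below $2.4\times8.25^4$.

Next, $\min(\psi/t,1)$ has Dirichlet integral $t^{-2}\int\rho\min(\psi,t)\le1/t$. A ball has the least capacity for its volume [19], so the volume of $\{\psi>t\}$ is at most that of a ball of radius $1/(4\pi t)$. The fraction of $\Omega$ on which $s>\tau$ is therefore at most $(\eta/\tau)^3$. With $\rho=g(0)e^s$ and (23), we obtain

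$$
\langle s\rangle-3\le2.4\int_0^{8.25}4\tau^3\Big(\frac\eta\tau\Big)^3d\tau=79.2\,\eta^3 .
$$

If $\lambda>0$, equation (22) now gives

$$
\lambda^3\le9.9\,(\langle s\rangle-3)^2\le9.9\times4.35^2<6^3 .
$$

This completes the proof of (C).

## 5. Origin of the instability in non-convex containers

In a spherical cavity, the catastrophe is marked both by the disappearance of equilibria and by the behavior of the specific heat. Neither feature is general.

Let $\Omega$ be a solid torus of revolution, and let $n$ be finite. On axisymmetric densities, $\Gamma$ can be replaced by its azimuthal average, which has a logarithmic singularity in the meridian plane. Hence $\sup\psi\le CI^{n/(n+1)}$, and $W$ is weakly continuous in $L^{1+1/n}$. Also $W\to\infty$ as the mass shrinks onto a circle.

For every $E$, the ratio $(E+W/2)/I^{2n/3}$ is thus positive somewhere, and it tends to zero as $I\to\infty$. It therefore attains its maximum among axisymmetric densities. The maximizer has a bounded axisymmetric potential, so it satisfies (3). Thus **equilibria exist at every energy**, even for $n>5$. Statement (A) shows that the catastrophe still occurs, because all of them are unstable at low energy.

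Next take $n=\infty$ and the shell $3r_0/4<|x|<r_0$, and put $\eta_0=GM/(Tr_0)$. For a radial perturbation of zero mass, the enclosed mass obeys $|m_\sigma(r)|\le\frac12\int|\sigma|$. Consequently, for any positive $\rho$ of unit mass,

$$
W[\sigma]=\int_{3r_0/4}^{r_0}\frac{m_\sigma^2}{4\pi r^2}\,dr\le\frac1{48\pi r_0}\Big(\int|\sigma|\Big)^2\le\frac{\eta_0}{12}\,T\int\frac{\sigma^2}\rho .
$$

For $\eta_0<12$, the free energy is therefore strictly convex on radial densities. Its unique radial minimizer is nondegenerate within this class, and so depends smoothly on $T$. Differentiating (3) with $\sigma=\partial\rho/\partial T$ gives $T\mathcal Q[\sigma]=-\int\sigma\psi$. Hence

$$
C_V=\frac{dE}{dT}=\frac32+T\mathcal Q[\sigma]\ge\frac32 .
$$

The specific heat has **neither a pole nor a zero** on the whole branch $0<\eta_0<12$. Yet $r_{\rm cap}\le r_0$, so (C) shows that this branch is unstable in a heat bath for $\eta_0>5$, and within an adiabatic wall for $\eta_0>7.35$. The unstable modes break the spherical symmetry, and criterion (iii) does not detect them.

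## 6. Summary & Discussions

We have shown that the critical indices $n=3$ and $n=5$, found from the Emden solutions in [3–5], govern every container with a Lipschitz wall. The reason is local. A concentrating core with finitely many unstable modes cannot lean on the wall, so it must be a complete polytrope. No such object of finite energy exists for $n>5$, and for $3<n\le5$ it can lower its free energy by contracting. The specific-heat criterion and the absence of low-energy equilibria, by contrast, depend on the geometry.

The results concern thermodynamic stability of mean-field equilibria with bounded density. The thresholds of section 3 come from a compactness argument and are not explicit. The bounds of section 4 are explicit, but we do not claim that they are optimal. For the isothermal gas, the supremum of $\lambda$ over all stable states in all containers lies between Antonov's value $0.335$ and $6$. It remains to determine this number, and to decide whether $\lambda_*$ can be chosen independently of the shape for $5<n\le\Lambda$.

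## Appendix A: Existence of global extrema

### A.1 The cases $n<3$ and $n<5$

For $n\le5$ and unit mass, the Hardy–Littlewood–Sobolev and Jensen inequalities give

$$
W[\rho]\le C_{\rm HLS}\Big(\int\rho^{6/5}\Big)^{5/3}\le C_{\rm HLS}\,I^{n/3},\qquad I\ge|\Omega|^{-1/n}, \tag{24}
$$

where $C_{\rm HLS}$ is the sharp constant. For $n<3$, $F$ is thus bounded below, and $I$ is bounded along minimizing sequences.

For $n\le5$ and any $E$, let $\Sigma$ be the supremum of $(E+W/2)/I^{2n/3}$. It is positive because $W$ can be made arbitrarily large. By (24) it is finite, and $I$ is bounded along maximizing sequences.

When $n<5$, convolution with $\Gamma$ is compact from $L^{1+1/n}(\Omega)$ to its dual, so $W$ is weakly continuous. Since $I$ is weakly lower semicontinuous, weak limits give a minimum of $F$ for $n<3$ and a maximum of $\mathcal S$ for $n<5$.

### A.2 The critical case $n=5$

Here we exclude concentration by a strict comparison, in the manner of Brezis and Nirenberg [20]. Let a maximizing sequence $\rho_j$ converge weakly in $L^{6/5}$ to $\rho$, which has unit mass. Along a subsequence, truncation at levels tending slowly to infinity splits $\rho_j$ into disjointly supported parts $\rho_j'+\rho_j''$ such that $(\rho_j')^{6/5}$ is equi-integrable, $\rho_j''\to0$ in $L^1$, and $I[\rho''_j]\to t$.

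Equi-integrability gives $\Gamma*\rho_j'\to\psi=\Gamma*\rho$ in $L^6(\Omega)$. Applying (24) to $\rho''_j$, we find

$$
E+\frac12W[\rho]+\frac12C_{\rm HLS}\,t^{5/3}\ge\Sigma\,\big(I[\rho]+t\big)^{10/3}. \tag{25}
$$

If $t=0$, then $\rho$ is a maximizer. Suppose that $t>0$. Since $\int\rho\psi=W[\rho]$, there is $x_0\in\Omega$ with $W[\rho]\le\psi(x_0)<\infty$. Consider the Plummer density

$$
C\delta^{5/2}\big(\delta^2+|x-x_0|^2\big)^{-5/2},
$$

normalized by $I=t$ on $\mathbb R^3$. It attains the constant $C_{\rm HLS}$ [21]. Its restriction $p_\delta$ to $\Omega$ has mass $m\asymp\delta^{1/2}$, and $W[p_\delta]=C_{\rm HLS}t^{5/3}-O(\delta^3)$.

Put $\rho_\delta=(1-m)\rho+p_\delta$. Lower semicontinuity of $\psi$ gives $\int\psi p_\delta\ge m\psi(x_0)-o(m)$. By the choice of $x_0$,

$$
W[\rho_\delta]\ge W[\rho]+C_{\rm HLS}\,t^{5/3}-o(m). \tag{26}
$$

To estimate $I$, apply

$$
(y+p)^{6/5}-y^{6/5}-p^{6/5}\le\frac65\min\big(yp^{1/5},\,y^{1/5}p\big)
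$$

with $y=(1-m)\rho$ and $p=p_\delta$. After division by $\delta^{1/2}$, the first bound is dominated by the integrable function $C\rho/|x-x_0|$, while the second tends to zero almost everywhere. Dominated convergence gives

$$
I[\rho_\delta]\le I[\rho]+t-\frac65\,mI[\rho]+o(m). \tag{27}
$$

For small $\delta$, (25)–(27) imply $E+W[\rho_\delta]/2>\Sigma\,I[\rho_\delta]^{10/3}$. This contradicts the definition of $\Sigma$, so $t=0$.

### A.3 Regularity

Each of these extrema satisfies (3), by variation over nonnegative densities of unit mass. Thus $-\Delta\psi=V(\psi+\Phi_0)/n$, with $V\in L^{(n+1)/(n-1)}(\Omega)\subset L^{3/2}(\Omega)$.

The Brezis–Kato theorem [22] states that an $H^1_{\rm loc}$ weak solution with $|\Delta\psi|\le a(x)(1+|\psi|)$, $a\in L^{3/2}_{\rm loc}$, lies in $L^p_{\rm loc}$ for every finite $p$. Hence $\psi$ and $\rho$ are bounded. The extrema are therefore equilibria in the sense of section 2, and they are stable.

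## Appendix B: The eigenvalue inequalities

The first inequality in (19) is an application of Hersch's conformal trial functions [23], as used for Schrödinger operators by El Soufi and Ilias [24]. The second uses the folding construction of Nadirashvili, Petrides and Kim [25–27]. We give the adaptation to our weight $V$.

Let $\phi_1>0$ and $\phi_2$ be the first two eigenfunctions, with $\int V\phi_1^2=1$. Let $Y:\mathbb R^3\to S^3\subset\mathbb R^4$ be Lipschitz, conformal almost everywhere, and at most $N$-to-one. Then $\int|\nabla Y|^3\le3^{3/2}\,2\pi^2N$. The sharp Sobolev inequality reads $\int|\nabla\phi|^2\ge\frac34(2\pi^2)^{2/3}\|\phi\|_6^2$. With Hölder's inequality it gives

$$
\sum_{i=1}^4\int|\nabla(\phi_1Y_i)|^2=\mu_1+\int\phi_1^2|\nabla Y|^2\le\big(1+4N^{2/3}\big)\mu_1, \tag{28}
$$

while $\sum_i\int V(\phi_1Y_i)^2=1$. It remains to arrange the orthogonality conditions.

Transfer the measure $\nu=V\phi_1^2\,d^3x$ to $S^3$ by stereographic projection. We use two published facts.

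**(a)** For every atomless probability measure $\nu$ on $S^3$, there is a unique $\xi\in\mathbb R^4$ with $|\xi|<1$ for which the conformal map

$$
\tau_\xi(y)=\xi+\frac{(1-|\xi|^2)(y+\xi)}{|y+\xi|^2}
$$

has zero $\nu$-mean. The point $\xi$ is continuous under weak convergence of $\nu$ [28].

**(b)** Let $\mathsf R_p$ be the reflection in the hyperplane $p^\perp$. A continuous map $Z:S^3\to S^3$ with $Z(-p)=\mathsf R_pZ(p)$ has nonzero degree [26].

By (a), the choice $Y=\tau_\xi$ makes every $\phi_1Y_i$ orthogonal to $\phi_1$ with weight $V$. Then (28) with $N=1$ gives $\mu_2\le5\mu_1$.

For $p\in S^3$ and $0\le t<1$, let $\Pi_{p,t}$ fix the cap $\{y\cdot p\le t\}$ and reflect its complement conformally onto it. Let $\Pi_{p,1}$ be the identity. Apply (a) to the image of $\nu$ under $\Pi_{p,t}$, obtaining a map $Y_{p,t}=\tau_\xi\circ\Pi_{p,t}$ of zero mean. The vector

$$
Z(p,t)=\int Y_{p,t}\,\frac{\phi_2}{\phi_1}\,d\nu
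$$

is continuous on $S^3\times[0,1]$, and $Z(p,1)$ is independent of $p$. Since $\Pi_{-p,0}=\mathsf R_p\Pi_{p,0}$, uniqueness in (a) gives $Z(-p,0)=\mathsf R_pZ(p,0)$.

If $Z$ never vanished, $Z/|Z|$ would deform a map of nonzero degree into a constant. So $Z(p,t)=0$ somewhere. The corresponding functions $\phi_1Y_i$ are orthogonal to both $\phi_1$ and $\phi_2$, and (28) with $N=2$ gives $\mu_3\le(1+2^{8/3})\mu_1$.
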